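\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\theoremstyle{remark}
\newtheorem{nul}{}[section]
\theoremstyle{definition}
\newtheorem{dfn}[nul]{Definition}
\newtheorem{ntn}[nul]{Notation}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prp}[nul]{Proposition}
\newtheorem{cor}[nul]{Corollary}
\newtheorem{lem}[nul]{Lemma}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\Blk}{Blk}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\MOR}{\mathbf{Mor}}
\DeclareMathOperator{\RMor}{\mathbf{R}Mor}
\DeclareMathOperator{\RMOR}{\mathbf{RMor}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\XX}{\mathbf{X}}

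\begin{document}

\title[Localizations of cofibrantly generated model categories]{On (Enriched) Left Bousfield Localizations of Cofibrantly Generated Model Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under a weak form of the generalized continuum hypothesis, every left proper, cofibrantly generated model category has a left Bousfield localization at every set of maps. The same holds for localizations enriched over any cofibrantly generated symmetric monoidal model category. Local presentability, cellularity, and tractability are all unnecessary. The cardinal arithmetic can be replaced by a boundedness condition on the domains of the generating cofibrations. I also show, in ZFC, that such a localization need not be cofibrantly generated, and that a cofibrantly generated model category need not be Quillen equivalent to a combinatorial one. The last statement answers a question of Raptis and Rosick\'y.
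\end{abstract}

\maketitle

The left Bousfield localization $L_H\MM$ of a model category $\MM$ at a set $H$ of maps has the cofibrations of $\MM$, and has the $H$-local equivalences as its weak equivalences. The two classical existence theorems ask for more than left properness and cofibrant generation. Hirschhorn requires $\MM$ to be cellular \cite[Theorem 4.1.1]{Hir}, and Smith requires it to be locally presentable \cite[Theorem 2.11]{Bar}. When $\MM$ is enriched over a symmetric monoidal model category $\VV$, Barwick constructs an enriched localization $L_{(H/\VV)}\MM$, provided that $\MM$ is left proper and that $\MM$ and $\VV$ are both tractable \cite[Theorem 3.18]{Bar}.

These hypotheses have since been relaxed in several ways. Batanin and White \cite{BW} drop left properness for tractable model categories, at the cost of obtaining a semi-model structure. Carmona \cite{Car} does the same for cellular model categories whose generators have cofibrant domains, with or without enrichment. Henry \cite{Hen} treats all accessible model structures on locally presentable categories. Grady and Pavlov \cite[\S 2.3]{GP} give the enriched theorem for $\MM$ left proper and combinatorial and $\VV$ tractable. Each of these theorems retains either local presentability or cellularity. Outside those settings, Carmona obtains a right semi-model structure whenever a localization functor is available.

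One would like to say simply that a left proper, cofibrantly generated model category has a localization at any set of maps, and that this is again cofibrantly generated. I show that the first half of this statement follows from a weak form of GCH, and that the second half is false.

\begin{thm*}[\ref{thm:main} and \ref{thm:enriched}]
Let $\MM$ be a cofibrantly generated model category and $H$ a small set of maps. Assume one of the following conditions.
\begin{enumerate}[\upshape(A)]
\item The set of generating cofibrations of $\MM$ is bounded in the sense of \ref{dfn:bounded}.
\item One has $2^{\sigma}<\sigma^{+\omega}$ for every sufficiently large small cardinal $\sigma$.
\end{enumerate}
Then $L_H\MM$ exists as a left semi-model category. If $\MM$ is left proper, it is a left proper model category with functorial factorizations. If, moreover, $\MM$ is a model $\VV$-category, with $\VV$ cofibrantly generated, then $L_{(H/\VV)}\MM$ exists as well.
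\end{thm*}

Condition (A) holds for all combinatorial and all cellular model categories, and it concerns only the domains of the generators. Condition (B) places no restriction on $\MM$. Since it follows from GCH, no counterexample to the existence of $L_H\MM$ for left proper, cofibrantly generated $\MM$ can be produced in ZFC. I do not know whether the theorem can be proved with neither condition.

\begin{thm*}[\ref{thm:counter}]
There is, in ZFC, a proper, cofibrantly generated model category that is not Quillen equivalent to any combinatorial model category, and whose left Bousfield localization at a certain single map exists but is not cofibrantly generated.
\end{thm*}

Raptis and Rosick\'y \cite[\S 1]{RR} ask whether a cofibrantly generated model category can fail to have a small presentation; this example does. It also shows that the first theorem cannot be proved by finding a set of generating trivial cofibrations, which is what the Bousfield--Smith cardinality argument does. That argument approximates a local equivalence by small subobjects. I approximate it by small \emph{quotients}, as in the construction of terminal coalgebras \cite{AM}. The role of cardinal arithmetic is similar to the one it plays in the work of Ad\'amek and Koubek on set functors \cite{AK}.

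\subsection*{Plan} The first section develops the necessary facts about cell complexes, without assuming that cofibrations are monomorphisms or that the codomains of the generators are small. In the second section, local equivalences are encoded by cellular data called certificates, and every certificate is shown to have a quotient of bounded size. The existence theorem follows, and the counterexample comes after it. The last section treats enriched localizations.

\section{Cell complexes}

\subsection*{Anodyne morphisms} I begin by describing local equivalences through a lifting property.

\begin{nul}
Fix a universe $\XX$; ``small'' means $\XX$-small. Model categories are locally small, have small limits and colimits, and have functorial factorizations. Cofibrant generation has its usual meaning \cite[Definition 11.1.2]{Hir}. I use freely the computation of the homotopy function complexes $\RMor$ by resolutions \cite[Chapters 16--17]{Hir}.

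Let $\MM$ be a model category and $H$ a class of morphisms, not necessarily small. An object $Z$ is \emph{$H$-local} if $\RMor(h,Z)$ is a weak equivalence for all $h\in H$. A morphism $f$ is an \emph{$H$-local equivalence} if $\RMor(f,Z)$ is a weak equivalence for all $H$-local $Z$. The $H$-local equivalences satisfy the two-out-of-six property.
\end{nul}

\begin{nul}\label{nul:lift}
Let $U\to V'$ and $U\to V$ be cofibrations, $V'\to V$ a weak equivalence under $U$, and $N\to N'$ a fibration. A lifting problem from $U\to V$ to $N\to N'$ is solvable as soon as the induced problem from $U\to V'$ is. Indeed, in the model category $U/\MM/N'$, the objects $V'$ and $V$ are cofibrant and weakly equivalent, and $N$ is fibrant.
\end{nul}

\begin{dfn}
A cofibration is \emph{$H$-anodyne}, or just \emph{anodyne}, if it has the left lifting property with respect to all fibrations between fibrant $H$-local objects. If $\MM$ is left proper, call every object \emph{tame}; otherwise, call only the cofibrant objects tame.
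\end{dfn}

Anodyne morphisms include the trivial cofibrations, and they are closed under pushouts and transfinite composites. The target of a cofibration with tame source is tame.

\begin{lem}\label{lem:anodyne}
A cofibration $k\colon U\to V$ with tame source is anodyne if and only if it is an $H$-local equivalence.
\end{lem}
\begin{proof}
Choose a cofibration $\tilde k\colon\tilde U\to\tilde V$ between cofibrant objects with a weak equivalence $\tilde k\to k$, taking $\tilde k=k$ if $U$ is cofibrant. Put $V'=U\sqcup^{\tilde U}\tilde V$. By tameness, $V'\to V$ is a weak equivalence.

Suppose that $k$ is a local equivalence, and let $p\colon N\to N'$ be a fibration between fibrant local objects. Extend $\tilde k$ to a Reedy cofibration of cosimplicial resolutions. The map
\[
\Mor(\tilde V^{\bullet},N)\to\Mor(\tilde U^{\bullet},N)\times_{\Mor(\tilde U^{\bullet},N')}\Mor(\tilde V^{\bullet},N')
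\]
is a fibration and a weak equivalence. Hence $\tilde k$ lifts against $p$, as do all the relative latching maps of $\tilde U^{\bullet}\to\tilde V^{\bullet}$. By \ref{nul:lift}, so does $k$.

Conversely, suppose that $k$ is anodyne. Let $Z$ be fibrant and local, with a simplicial resolution $Z_{\bullet}$ such that $Z_0=Z$. We must show that the fibre of the Kan fibration $\Mor(\tilde V,Z_{\bullet})\to\Mor(\tilde U,Z_{\bullet})$ over any $a\colon\tilde U\to Z$ is contractible.

We may assume that $a$ extends to $U$. This is clear if $U$ is cofibrant. Otherwise, factor $a$ as a cofibration $\tilde U\to Z'$ followed by a trivial fibration, and let $Z''$ be a fibrant replacement of $U\sqcup^{\tilde U}Z'$. By left properness, $Z\leftarrow Z'\to Z''$ are weak equivalences under $\tilde U$, so $Z$ may be replaced by $Z''$.

Now $Z_{\bullet}$ is a simplicial resolution in $U/\MM$, and the fibre in question is $\Mor_{U/\MM}(V',Z_{\bullet})\simeq\Mor_{U/\MM}(V,Z_{\bullet})$. The latter is a contractible Kan complex, because the matching maps of $Z_{\bullet}$ are fibrations between fibrant local objects.
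\end{proof}

\subsection*{Blocks and complexes} Although the codomains of the generating cofibrations need not be small, the instructions for attaching a few cells involve only their domains. The following definitions keep track of such instructions.

\begin{nul}
From here through \ref{thm:main}, $\MM$ is cofibrantly generated, with generating cofibrations $I$, and $H$ is small.
\end{nul}

\begin{dfn}\label{dfn:bounded}
A \emph{system of subcomplexes} is a small directed diagram $(Z^j)$ of presented relative $I$-cell complexes with a common source, whose transition maps are inclusions of subcomplexes \cite[\S 10.6]{Hir}. The set $I$ is \emph{bounded} if there is a small regular cardinal $\kappa$ such that every morphism from a domain of $I$ to the colimit of a $\kappa$-directed system of subcomplexes factors through a term of the system.
\end{dfn}

This holds if the domains of $I$ are presentable. It also holds if $\MM$ is cellular, since such a morphism then factors through a subcomplex of bounded size, and subcomplexes are determined by their cells.

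\begin{ntn}\label{ntn:kappa}
Use the small object argument to choose three small families of relative $I$-cell complexes.
\begin{enumerate}[(\ref{ntn:kappa}.1)]
\item For each generating trivial cofibration, take the first half of its factorization into a relative $I$-cell complex and a trivial fibration. These trivial cofibrations still detect the fibrations.
\item For each $h\in H$, take the relative latching maps of a Reedy cofibration of cosimplicial resolutions representing $h$, built degree by degree so that these maps are relative $I$-cell complexes. They are anodyne by the proof of \ref{lem:anodyne}, and a fibrant object that is injective with respect to them is local.
\item For each $i\colon A\to C$ in $I$, take the first half of a factorization $C\sqcup^AC\to\Cyl(i)\to C$ of the codiagonal, the second half being a trivial fibration.
\end{enumerate}
Fix a small infinite regular cardinal $\kappa$ such that all of these have fewer than $\kappa$ cells, and such that the domains of $I$ are $\kappa$-small relative to $I$. If $I$ is bounded, take $\kappa$ large enough to witness this.
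\end{ntn}

\begin{dfn}
A \emph{block} $v$ on an object $Z$ is a relative $I$-cell complex $Z\to Z[v]$, together with a presentation in which the cells are attached one at a time and are indexed by an ordinal less than $\kappa$. The \emph{type} of a cell is the corresponding element of $I$. The isomorphism classes of blocks on $Z$ form a small set $\Blk(Z)$. Pushout along $g\colon Z\to Z'$ gives a function $g_*\colon\Blk(Z)\to\Blk(Z')$.

A \emph{solution} of $v$ is a retraction $Z[v]\to Z$, which I identify with the tuple of its restrictions to the cells. Thus the extensions of $g$ to $Z[v]$ correspond to the solutions of $g_*v$.
\end{dfn}

\begin{lem}\label{lem:descend}
Let $(Z^j)$ be a continuous $\theta$-sequence of relative $I$-cell complexes, where $\theta\geq\kappa$ is regular. Then every block on $\colim Z^j$ comes from a block on some $Z^j$. If $I$ is bounded, the same holds for $\kappa$-directed systems of subcomplexes.
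\end{lem}
\begin{proof}
Descend the cells in order. Suppose that the first $\xi$ cells come from a block $v$ on $Z^{j_0}$. The objects $Z^j\sqcup^{Z^{j_0}}Z^{j_0}[v]$, for $j\geq j_0$, form a diagram of the same kind, whose colimit is the target of the next attaching map. That map therefore factors through one of them. At a limit stage, the fewer than $\kappa$ indices used so far have an upper bound.
\end{proof}

\begin{dfn}
A \emph{complex} $D$ of height $t\leq\kappa+\kappa$ on an object $X$ consists of a continuous sequence $(D_n)_{n\leq t}$ with $D_0=X$ and, for each $n<t$, a small set of \emph{blocks of level $n$}. Each of these, $b$, is equipped with an element $\partial b\in\Blk(D_n)$, and $D_{n+1}$ is exhibited as the pushout under $D_n$ of all the $D_n[\partial b]$. Write $D_{\infty}=D_t$. The \emph{cells} of $D$ are those of its blocks; each has a characteristic map to $D_{\infty}$.

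A \emph{cellular map} $u\colon D\to E$ consists of compatible morphisms $u_n\colon D_n\to E_n$ and a level-preserving function on blocks, such that $\partial(ub)=u_{n*}\partial b$ and $u_{n+1}$ carries the cells of $b$ to the corresponding cells of $ub$. It is determined by $u_0$ and the function on blocks. It is \emph{based} if $u_0$ is an identity, and \emph{surjective} if it is surjective on blocks. A \emph{subcomplex} is given by a based cellular map that is injective on blocks; its components need not be monomorphisms.
\end{dfn}

If $D\to E$ is a subcomplex, then $D_n\to E_n$ is a relative $I$-cell complex: filter it by the objects $D_n\sqcup^{D_m}E_m$ for $m\leq n$.

\begin{lem}\label{lem:factor}
Let $u\colon D\to E$ be a surjective cellular map, and let $\ell\colon D_n\to N$ and $E_0\to N$ agree on $D_0$. Suppose that $\ell$ agrees on corresponding cells of any two blocks of level less than $n$ that have the same image in $E$. Then $\ell$ factors through a unique morphism $\bar\ell\colon E_n\to N$ under $E_0$.
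\end{lem}
\begin{proof}
Use induction on the level. If $\bar\ell$ is defined on $E_m$ and $b$ has level $m<n$, then $\ell$ provides a solution of $\ell_*\partial b=\bar\ell_*\partial(ub)$ that depends only on $ub$. These solutions define $\bar\ell$ on $E_{m+1}$. At limit levels, pass to the colimit.
\end{proof}

The next lemma is a relative of the fat small object argument \cite{MRV}.

\begin{lem}\label{lem:support}
Let $\lambda$ be a small cardinal of cofinality at least $\kappa$, and let $D$ be a complex. Suppose that $I$ is bounded, or that $D$ has fewer than $\lambda^{+\omega}$ blocks. Then every element of $\Blk(D_{\infty})$ comes from $\Blk(K_{\infty})$ for a subcomplex $K$ with fewer than $\lambda$ blocks.
\end{lem}
\begin{proof}
Let $\mathcal J$ be a regular cardinal $\theta\geq\kappa$ or, if $I$ is bounded, any small $\kappa$-directed poset. Let $j_0$ be a function from the blocks of $D$ to $\mathcal J$. I claim that $D$ is the levelwise colimit of a $\mathcal J$-diagram of subcomplexes $D^j$, continuous in the first case, such that $j_0(b)\leq j$ for each block $b$ of $D^j$.

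Suppose this constructed up to level $n$. For each block $b$ of level $n$, use \ref{lem:descend} to choose $j(b)\geq j_0(b)$ and a preimage of $\partial b$ in $\Blk(D_n^{j(b)})$. In the first case, take $j(b)$ to be a successor. Attach $b$ to $D^j_n$ by means of this preimage whenever $j\geq j(b)$. Continuity and the identification of the colimit pass to successor and limit levels, because colimits commute. This proves the claim. By \ref{lem:descend}, any element of $\Blk(D_{\infty})$ comes from some $D^j_{\infty}$.

If $I$ is bounded, apply this to the poset of sets of fewer than $\kappa$ blocks, with $j_0(b)=\{b\}$. Otherwise, say that $D$ has at most $\lambda^{+m}$ blocks, and use induction on $m<\omega$. If $m=0$, take $\theta=\cf\lambda$, and choose $j_0$ so that each set $\{b\mid j_0(b)\leq j\}$ has cardinality less than $\lambda$. If $m>0$, take $\theta=\lambda^{+m}$ and $j_0$ injective, so that each $D^j$ has at most $\lambda^{+(m-1)}$ blocks.
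\end{proof}

\subsection*{Expansions} A block may become anodyne only after it has been pushed forward. The small object argument survives this, provided its length is allowed to depend on the morphism being factored, much as in \cite{Kel}.

\begin{lem}\label{lem:soa}
Let $\mathcal A$ be a class of blocks that is closed under pushforward. Every morphism $X\to Y$ factors as a transfinite composite $X\to Z$ of blocks in $\mathcal A$, followed by a morphism $\pi\colon Z\to Y$ with the following property: for each $v\in\mathcal A\cap\Blk(Z)$, every solution of $\pi_*v$ lifts to a solution of $v$.
\end{lem}
\begin{proof}
Define a continuous sequence $(Z^{\alpha})$ over $Y$, indexed by all small ordinals, with $Z^0=X$. To form $Z^{\alpha+1}$, attach each $v\in\mathcal A\cap\Blk(Z^{\alpha})$ once for every solution of its image in $\Blk(Y)$. For $v\in\Blk(Z^{\alpha})$, let $\tau(v)$ be the least $\beta\geq\alpha$ at which the image of $v$ belongs to $\mathcal A$, or $0$ if there is none.

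Choose a continuous, strictly increasing sequence $(\alpha_j)_{j\leq\kappa}$ of small ordinals such that $\tau(v)<\alpha_{j+1}$ for all $v\in\Blk(Z^{\alpha_j})$, and put $Z=Z^{\alpha_{\kappa}}$. Any $v\in\mathcal A\cap\Blk(Z)$ comes from some $v_0\in\Blk(Z^{\alpha_j})$ with $j<\kappa$. The image of $v_0$ does enter $\mathcal A$, and so it does this before stage $\alpha_{j+1}$. The required solutions are adjoined at the following step.
\end{proof}

\begin{cor}\label{cor:soa}
Every object admits a transfinite composite of anodyne blocks to a fibrant local object. Every morphism factors as a transfinite composite of blocks that are trivial cofibrations, followed by a fibration.
\end{cor}
\begin{proof}
Apply \ref{lem:soa} to the two classes of blocks named, and use (\ref{ntn:kappa}.1) and (\ref{ntn:kappa}.2).
\end{proof}

In particular, the $H$-local objects are reflective in the homotopy category of any cofibrantly generated model category. This uses neither (A) nor (B).

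\begin{dfn}
A complex $D$ of height $\kappa$ is an \emph{expansion} if it is the colimit of a continuous well-ordered chain of subcomplexes $D^{\xi}$ in which $D^0$ has no blocks, $D^{\xi+1}$ has one block more than $D^{\xi}$, and each $D^{\xi}_{\infty}\to D^{\xi+1}_{\infty}$ is anodyne. A \emph{folded expansion} is the target of a surjective cellular map, not necessarily based, whose source is an expansion.
\end{dfn}

\begin{lem}\label{lem:relayer}
Every transfinite composite of blocks has the form $D_0\to D_{\infty}$ for a complex $D$ of height $\kappa$ with the same cells. If the blocks are anodyne, then $D$ can be taken to be an expansion.
\end{lem}
\begin{proof}
Suppose that the first $\xi$ blocks have been arranged into a complex $D^{\xi}$. By \ref{lem:descend}, the next one comes from $D^{\xi}_n$ for some $n<\kappa$. Insert it at level $n$, and push forward the attaching data of the blocks of higher level. At limit stages, take levelwise colimits.
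\end{proof}

The proof of the next lemma borrows an idea from Garner's algebraic small object argument \cite{Gar}: equal lifting problems should be given equal solutions.

\begin{lem}\label{lem:folded}
If $E$ is a folded expansion, then $E_0\to E_{\infty}$ is anodyne.
\end{lem}
\begin{proof}
Let $u\colon D\to E$ be a surjective cellular map from an expansion. Consider a lifting problem from $E_0\to E_{\infty}$ to a fibration $N\to N'$ between fibrant local objects. Well-order the set of all tuples, of length less than $\kappa$, of morphisms from codomains of $I$ to $N$.

Construct a lift $\ell\colon D_{\infty}\to N$ along the chain $(D^{\xi}_{\infty})$, always choosing the least available tuple. Then for each block $b$, say of level $n$, the restriction of $\ell$ to the cells of $b$ is the least solution of $(\ell|_{D_n})_*\partial b$ that lies over the image in $N'$ of the cells of $ub$.

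If $\ell|_{D_n}$ factors through $E_n$, this description depends only on $ub$. By induction on $n$ and \ref{lem:factor}, $\ell$ factors through $E_{\infty}$. The resulting morphism lies over $N'$, as it does so on $E_0$ and on every cell.
\end{proof}

\begin{lem}\label{lem:embed}
Let $Z\to Z'$ be a transfinite composite of blocks, and suppose that this composite is anodyne. There exist an expansion $E$ on $Z$ and a morphism $f\colon Z'\to E_{\infty}$ under $Z$ such that $f$ is a transfinite composite of blocks, and the cells of $E$ are the images of the cells of $Z\to Z'$ together with the cells of $f$.
\end{lem}
\begin{proof}
By \ref{cor:soa}, choose a composite $Z\to N$ of anodyne blocks with $N$ fibrant and local, and extend it to $r\colon Z'\to N$. Filter $Z'$ by objects $Z^{\xi}$, one cell at a time. I construct a continuous sequence of trivial cofibrations $N=N^0\to N^1\to\cdots$, with compatible retractions $N^{\xi}\to N$ and compatible morphisms $f^{\xi}\colon Z^{\xi}\to N^{\xi}$ over $N$.

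Use \ref{cor:soa} to factor the retraction as a composite $N^{\xi}\to\bar N$ of blocks that are trivial cofibrations, followed by a fibration $\bar N\to N$. This fibration is trivial. Let $e\colon C\to Z^{\xi+1}$ be the next cell, with type $i\colon A\to C$ and attaching map $a$. Lift $re$ to a morphism $s\colon C\to\bar N$ extending $f^{\xi}a$. Define $N^{\xi+1}$ by pushing out the first inclusion $C\to\Cyl(i)$ along $s$.

The trivial cofibration $\bar N\to N^{\xi+1}$ is a block: one first attaches the other end of the cylinder along $f^{\xi}a$, and then the cells of (\ref{ntn:kappa}.3). Let $f^{\xi+1}$ carry $e$ to this first cell. Extend the retraction by the composite of $\Cyl(i)\to C$ with $re$.

The colimit of the $N^{\xi}$ is a composite of anodyne blocks starting from $Z$, so \ref{lem:relayer} provides $E$. Finally, $f=\colim f^{\xi}$ is filtered by the objects $Z'\sqcup^{Z^{\xi}}N^{\xi}$. This filtration attaches precisely those cells of $E$ that are not the first cells just mentioned.
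\end{proof}

\section{Left Bousfield localization}

\subsection*{Certificates} A certificate is a cellular witness to the fact that a cofibration is a local equivalence. It is designed to remain a witness when cells are identified.

\begin{dfn}\label{dfn:cert}
A \emph{certificate} for a morphism $X\to Y$ consists of the following data.
\begin{enumerate}[(\ref{dfn:cert}.1)]
\item A folded expansion $P$ on $X$.
\item A complex $Q$ of height $\kappa+\kappa$ on $X$, whose upper half is a folded expansion on $B:=Q_{\kappa}$.
\item Morphisms $f\colon B\to P_{\infty}$, $g\colon P_{\infty}\to Q_{\infty}$, and $q\colon B\to Y$ under $X$, such that $gf$ is the structure map of $Q$.
\item A type-preserving function $\varphi$ that sends the cells of the lower half of $Q$ to cells of $P$ and the cells of $P$ to cells of $Q$. The morphism $f$ (respectively, $g$) is required to carry the characteristic map of $e$ to that of $\varphi e$.
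\end{enumerate}
Call $B$ the \emph{body} of the certificate. A \emph{morphism} of certificates is a pair of based cellular maps that commutes with $\varphi$ and $q$.
\end{dfn}

\begin{nul}\label{nul:operations}
Any small family of certificates for $X\to Y$ has a sum, obtained by taking pushouts under $X$ and disjoint unions of blocks. The conditions on folded expansions are preserved, because a coproduct of expansions is an expansion. Likewise, given a commutative square from $X\to Y$ to $X'\to Y'$, pushout along $X\to X'$ turns a certificate for the former into one for the latter.
\end{nul}

\begin{lem}\label{lem:cert}
Suppose that $X$ is tame. If $B$ is the body of a certificate for $X\to Y$, then $X\to B$ is anodyne. Conversely, if $X\to B'\to Y$ is a factorization with $X\to B'$ anodyne, then $B'$ maps, under $X$ and over $Y$, to the body of a certificate.
\end{lem}
\begin{proof}
In the sequence $X\to B\to P_{\infty}\to Q_{\infty}$, both composites of two consecutive morphisms are local equivalences, by \ref{lem:folded} and \ref{lem:anodyne}. Hence the cofibration $X\to B$ is a local equivalence, and so it is anodyne.

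For the converse, factor $X\to B'$ as a relative $I$-cell complex $X\to B$ followed by a trivial fibration. The latter has a section under $X$, and $X\to B$ is anodyne by \ref{lem:anodyne}. Lemma \ref{lem:relayer} provides the lower half of $Q$. Lemma \ref{lem:embed}, applied to $X\to B$, provides $P$ and $f$. The cofibration $f$ is a local equivalence with tame source, so \ref{lem:embed} applies to it in turn, and provides $g$ and the upper half of $Q$. The description of the cells in \ref{lem:embed} gives $\varphi$.
\end{proof}

\begin{nul}\label{nul:quotient}
Let $D$ be a complex on $X$, and let $c$ be an equivalence relation on its blocks. Define a complex $D/c$ and a based, surjective cellular map $u\colon D\to D/c$ by induction on the level, as follows. Two blocks $b,b'$ of level $n$ are identified if they are $c$-equivalent and $u_{n*}\partial b=u_{n*}\partial b'$. Their class is attached by this common value. Write $c^{\sharp}$ for the relation $ub=ub'$, which refines $c$. The following properties hold, again by induction on the level.
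\begin{enumerate}[(\ref{nul:quotient}.1)]
\item If $c$ refines $c'$, then $D\to D/c'$ factors through a cellular map $D/c\to D/c'$.
\item If $w,w'\colon K\to D/c$ are based cellular maps, and $wb$ and $w'b$ lie in the same $c$-class for every block $b$, then $w=w'$.
\end{enumerate}
For the second, note that a block of $D/c$ is determined by its level, its $c$-class, and its attaching datum.
\end{nul}

\begin{nul}\label{nul:reduction}
Given a certificate for $X\to Y$, let $\Sigma$ be the disjoint union of the sets of blocks of $P$ and $Q$. For $\xi<\kappa$, define $\varphi_{\xi}\colon\Sigma\to\Sigma$ by sending $b$ to the block that contains the $\varphi$-image of the $\xi$-th cell of $b$. If there is no such cell, or if $\varphi$ is not defined on it, put $\varphi_{\xi}b=b$.

Declare two blocks to be $c_0$-equivalent if they belong to the same complex, have the same level and length, and their corresponding cells have the same type, have the same image under $q$ (where defined), and have $\varphi$-images (where defined) in the same positions within their blocks. The number of $c_0$-classes is bounded by a small cardinal $\lambda_0$ that is independent of the certificate.

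Declare $b$ and $b'$ to be $c_{\alpha+1}$-equivalent if they are $c_{\alpha}^{\sharp}$-equivalent and, for every $\xi$, the blocks $\varphi_{\xi}b$ and $\varphi_{\xi}b'$ are $c_{\alpha}$-equivalent. Take intersections at limit ordinals. This decreasing sequence stabilizes at a relation $c_{\infty}$ with $c_{\infty}^{\sharp}=c_{\infty}$.

The function $\varphi$ descends to the cells of $P/c_{\infty}$ and $Q/c_{\infty}$. By \ref{lem:factor}, the morphisms $f$, $g$, and $q$ descend too. Surjective images of folded expansions are folded expansions. We therefore obtain a certificate whose blocks are the $c_{\infty}$-classes, together with a morphism to it from the given one. Call it the \emph{reduction}.
\end{nul}

\subsection*{The size of a reduction} This is the only step that uses condition (A) or (B). The idea is to describe each block, at each stage of \ref{nul:reduction}, by a code of bounded size.

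\begin{prp}\label{prp:bound}
Assume \textup{(A)} or \textup{(B)}. For each morphism $X\to Y$, there is a small cardinal $\lambda$ such that the reduction of every certificate for $X\to Y$ has at most $2^{\lambda}$ blocks.
\end{prp}
\begin{proof}
By a \emph{pattern} I mean a pair $(K,v)$ consisting of a complex $K$ on $X$ and an element $v\in\Blk(K_{\infty})$. For each small cardinal $\sigma$, the patterns with at most $\sigma$ blocks have a small set of isomorphism classes. Taking the supremum of a sufficiently fast increasing $\kappa$-sequence, we find a small cardinal $\lambda>\lambda_0+\kappa$ of cofinality $\kappa$ such that there are at most $\lambda$ isomorphism classes of patterns with fewer than $\lambda$ blocks. Fix a list of representatives. In case (B), take $\lambda$ large enough that (B) applies to $\lambda$ and to $2^{\lambda}$. Then
\[
\chi:=2^{2^{\lambda}}<\lambda^{+\omega}.
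\]

\emph{Step 1. In case \textup{(B)}, if $c$ has at most $\chi$ classes, then $D/c$ has at most $\chi$ blocks.} Suppose that $D/c$ has at most $\chi$ blocks below level $n$. By \ref{lem:support}, every element of $\Blk((D/c)_n)$ is specified by a pattern from the list and a function from its blocks to these. There are at most $\lambda\cdot\chi^{\lambda}=\chi$ possibilities. Hence there are at most $\chi$ blocks of level $n$. As there are only $\kappa$ levels, the claim follows by induction.

\emph{Step 2. Codes.} Fix a certificate, and write $u^{\alpha}$ for the quotient maps associated with $c_{\alpha}$. A \emph{code} consists of a subset $R\subset\lambda$ containing $0$, functions $\varphi_{\xi}\colon R\to R$ for $\xi<\kappa$, and, for each $y\in R$, the following data: a $c_0$-class, a pattern $(K^y,v^y)$ from the list, and a function $\gamma_y$ from the blocks of $K^y$ to $R$. There are at most $2^{\lambda}$ codes.

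An \emph{$\alpha$-realization} of a code is a function $\rho\colon R\to\Sigma$ that commutes with every $\varphi_{\xi}$ and satisfies two conditions for each $y\in R$.
\begin{enumerate}[(i)]
\item The block $\rho y$ lies in the prescribed $c_0$-class. This class determines its level $n$ and the complex $D\in\{P,Q\}$ that contains it.
\item The function $u^{\alpha}\rho\gamma_y$ underlies a based cellular map from $K^y$ to the truncation of $D/c_{\alpha}$ at height $n$, and this map carries $v^y$ to $u^{\alpha}_{n*}\partial(\rho y)$.
\end{enumerate}
By (\ref{nul:quotient}.1), an $\alpha$-realization is a $\beta$-realization for every $\beta\leq\alpha$.

\emph{Step 3. Two $\alpha$-realizations $\rho,\rho'$ of the same code agree modulo $c_{\alpha+1}$.} I show by induction on $\beta\leq\alpha+1$ that they agree modulo $c_{\beta}$. The initial and limit cases are clear. Suppose that they agree modulo $c_{\beta}$, where $\beta\leq\alpha$. By (\ref{nul:quotient}.2), they induce the same cellular map from $K^y$ to $D/c_{\beta}$. Hence $u^{\beta}_{n*}\partial(\rho y)=u^{\beta}_{n*}\partial(\rho'y)$, so $\rho y$ and $\rho'y$ are $c_{\beta}^{\sharp}$-equivalent. Moreover, $\varphi_{\xi}\rho y=\rho\varphi_{\xi}y$ is $c_{\beta}$-equivalent to $\rho'\varphi_{\xi}y=\varphi_{\xi}\rho'y$. Thus $\rho$ and $\rho'$ agree modulo $c_{\beta+1}$.

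\emph{Step 4. Suppose that \textup{(A)} holds, or that \textup{(B)} holds and $c_{\alpha}$ has at most $\chi$ classes. Then every block is $\rho(0)$ for an $\alpha$-realization $\rho$ of some code.} Lemma \ref{lem:support} applies to the truncations of $P/c_{\alpha}$ and $Q/c_{\alpha}$, by Step 1 in case (B). For each $b\in\Sigma$, choose a pattern from the list and a based cellular map that exhibit $u^{\alpha}_*\partial b$ as in that lemma. Choose a representative in $\Sigma$ of each block in the image of this map, and call these representatives the children of $b$. The closure of any one block under the $\varphi_{\xi}$ and under passage to children has at most $\lambda$ elements. An enumeration of this closure gives the code and its realization.

By Steps 3 and 4, under the hypothesis of Step 4 the relation $c_{\alpha+1}$ has at most $2^{\lambda}$ classes, and hence so does $c_{\alpha}$. This finishes the proof in case (A).

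\emph{Step 5. In case \textup{(B)}, every $c_{\alpha}$ has at most $2^{\lambda}$ classes.} Use induction on $\alpha$. The case $\alpha=0$ is clear, and the successor step has just been proved. Let $\alpha$ be a limit ordinal.

If $\cf\alpha\leq2^{\lambda}$, then $c_{\alpha}$ has at most $(2^{\lambda})^{2^{\lambda}}=\chi$ classes. Steps 3 and 4 then improve this bound to $2^{\lambda}$.

If $\cf\alpha>2^{\lambda}$, fix a block $b$. For each $\beta<\alpha$, some code has a $\beta$-realization with $\rho(0)=b$. There are at most $2^{\lambda}$ codes, so a single code serves for cofinally many $\beta<\alpha$, and hence for all of them. Assign such a code to $b$. By Step 3, blocks that are assigned the same code are $c_{\alpha}$-equivalent.
\end{proof}

In case (B), the proof uses only the inequality $2^{2^{\lambda}}<\lambda^{+\omega}$, and only for the one cardinal $\lambda$ chosen at its beginning.

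\begin{cor}\label{cor:terminal}
Assume \textup{(A)} or \textup{(B)}. There is a functorial factorization
\[
X\to T(X\to Y)\to Y
\]
with the following properties when $X$ is tame. The first morphism is anodyne, and every factorization $X\to B\to Y$ with $X\to B$ anodyne maps to this one, under $X$ and over $Y$.
\end{cor}
\begin{proof}
The certificates for $X\to Y$ with at most $2^{\lambda}$ blocks have a small set of isomorphism classes. Form the sum of a set of representatives, and let $\mathfrak t$ be its reduction. By \ref{prp:bound}, every certificate maps to $\mathfrak t$.

This morphism is unique. Indeed, the relations $c_{\alpha}$ on the sum descend to the blocks of $\mathfrak t$, and any two morphisms $m,m'$ from a certificate to $\mathfrak t$ agree modulo $c_0$. Suppose that they agree modulo $c_{\alpha}$. Their composites with the maps $D/c_{\infty}\to D/c_{\alpha}$ then coincide by (\ref{nul:quotient}.2), so they agree modulo $c_{\alpha}^{\sharp}$. As they commute with the $\varphi_{\xi}$, they agree modulo $c_{\alpha+1}$. By induction they agree modulo $c_{\infty}$; that is, $m=m'$.

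Thus $\mathfrak t$ is a terminal certificate. Let $T(X\to Y)$ be its body. Terminality and the pushout construction of \ref{nul:operations} make $T$ a functor. The stated properties follow from \ref{lem:cert}.
\end{proof}

\subsection*{The existence theorem} It remains to turn the mapping property of $T$ into a lifting property. Countably many iterations suffice, and no smallness is involved.

\begin{prp}\label{prp:factorization}
Assume \textup{(A)} or \textup{(B)}. There is a functorial factorization $X\to Z\to Y$ such that, when $X$ is tame, $X\to Z$ is anodyne and $Z\to Y$ has the right lifting property with respect to all anodyne morphisms.
\end{prp}
\begin{proof}
Put $T_0=X$, $T_{n+1}=T(T_n\to Y)$, and $T_{\omega}=\colim T_n$. Factor $T_{\omega}\to Y$ functorially as a trivial cofibration $T_{\omega}\to Z$ followed by a fibration. Suppose that $X$ is tame. Then $X\to Z$ is anodyne. After pushing out a given lifting problem, it suffices to show that every anodyne morphism $Z\to B$ over $Y$ has a retraction over $Y$.

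Put $B^0=B$. Given a cofibration $T_n\to B^n$ and a weak equivalence $B^n\to B$ under $T_n$, choose a factorization
\[
T_{n+1}\sqcup^{T_n}B^n\xrightarrow{\ k_n\ }B^{n+1}\to B
\]
into a cofibration and a weak equivalence. Each of these objects receives from $X$ a cofibration that is a local equivalence. Hence $k_n$ is anodyne, by \ref{lem:anodyne}.

By \ref{cor:terminal}, there is a morphism $r_0\colon B^0\to T_1$ under $T_0$ and over $Y$. Given $r_n\colon B^n\to T_{n+1}$ under $T_n$ and over $Y$, push out $k_n$ along $(\id,r_n)$, and apply \ref{cor:terminal} to the resulting anodyne morphism with source $T_{n+1}$. This gives $r_{n+1}\colon B^{n+1}\to T_{n+2}$, under $T_{n+1}$ and over $Y$, extending $r_n$. In the colimit we obtain a retraction $B^{\omega}\to T_{\omega}$ over $Y$.

The morphism $T_{\omega}\to B^{\omega}$ is a cofibration, since it is a composite of pushouts of $T_0\to B^0$ and the $k_n$. Each $B^n\to B^{n+1}$ is a trivial cofibration, so $B^{\omega}\to B$ is a weak equivalence. Therefore $Z\sqcup^{T_{\omega}}B^{\omega}\to B$ is a weak equivalence between cofibrant objects under $Z$, and its source retracts onto $Z$ over $Y$. Since $Z\to Y$ is a fibration, \ref{nul:lift} provides the required retraction of $B$.
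\end{proof}

\begin{thm}\label{thm:main}
Let $\MM$ be a cofibrantly generated model category and $H$ a small set of morphisms, and assume \textup{(A)} or \textup{(B)}. If $\MM$ is left proper, then the left Bousfield localization $L_H\MM$ exists and has the following properties.
\begin{enumerate}[(\ref{thm:main}.1)]
\item It is a left proper model category with functorial factorizations.
\item Its underlying category and its cofibrations are those of $\MM$.
\item Its weak equivalences are the $H$-local equivalences.
\item Its fibrant objects are the fibrant $H$-local objects of $\MM$.
\end{enumerate}
Without left properness, there is a left semi-model structure, in the sense of \cite[Definition 2.1]{BW}, with the last three properties.
\end{thm}
\begin{proof}
Call a morphism a \emph{local fibration} if it has the right lifting property with respect to all anodyne morphisms. The retract and two-out-of-three axioms are clear. By \ref{lem:anodyne} and \ref{prp:factorization}, the lifting and factorization axioms involving the new trivial cofibrations hold for morphisms with tame source.

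For the remaining axioms, we need the local fibrations that are local equivalences to be exactly the trivial fibrations of $\MM$. One inclusion is clear. Conversely, let $p\colon Z\to Y$ be a local fibration and a local equivalence, and let $\tilde Z\to Z$ be a trivial fibration with $\tilde Z$ cofibrant. Factor the local fibration $\tilde Z\to Y$ as a cofibration followed by a trivial fibration. The cofibration is anodyne by \ref{lem:anodyne}, so $\tilde Z\to Y$ is a trivial fibration by the retract argument. Hence the fibration $p$ is trivial.

A fibrant local object is injective with respect to anodyne morphisms by definition. The converse follows from (\ref{ntn:kappa}.1) and (\ref{ntn:kappa}.2).

Finally, suppose that $\MM$ is left proper. A pushout along a cofibration is then a homotopy pushout, which $\RMor(-,Z)$ carries to a homotopy pullback. Hence $L_H\MM$ is left proper. The universal property is \cite[Theorem 3.3.19]{Hir}.
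\end{proof}

\subsection*{The failure of cofibrant generation} The theorems of Hirschhorn and Smith also assert that the localization is cofibrantly generated. In general it is not. Neither (A) nor (B) is assumed in this subsection.

\begin{ntn}
A \emph{graph} is a small set with a symmetric relation; loops are allowed. Write $K_{\nu}$ for the complete loopless graph on a set $\nu$. Let $\Lambda$ be the class of small uncountable strong limit cardinals of cofinality $\omega$. For $\mu\in\Lambda$, a graph is \emph{$\mu$-large} if it receives a morphism from $K_{\nu}$ for every cardinal $\nu<\mu$. Put
\[
FG=\begin{cases}\{\star\}&\text{if $G$ has a loop,}\\
\{\star\}\cup\{\mu\in\Lambda\mid G\text{ is $\mu$-large}\}&\text{otherwise.}\end{cases}
\]
This set is small, since a loopless $\mu$-large graph has at least $\mu$ vertices. A morphism $G\to G'$ induces the constant map $FG\to FG'$ if $G'$ has a loop, and the inclusion otherwise. This makes $F$ a functor.
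\end{ntn}

\begin{lem}\label{lem:ER}
The functor $F$ preserves colimits of $\theta$-sequences for every small uncountable regular cardinal $\theta$.
\end{lem}
\begin{proof}
Let $G=\colim_{j<\theta}G^j$. If $G$ has a loop, then so does some $G^j$. It therefore suffices to show that if $G$ is $\mu$-large, then so is some $G^j$. Since $\cf\mu=\omega<\theta$, it is enough to find, for each $\nu<\mu$, an index $j$ and a morphism $K_{\nu}\to G^j$.

If $\theta>\mu$, any morphism $K_{\nu}\to G$ factors through some $G^j$. Otherwise $\theta<\mu$, because $\mu$ is singular. Put $\sigma=\nu+\theta$. As $(2^{\sigma})^+<\mu$, there is a morphism $K_{(2^{\sigma})^+}\to G$. Choose a representative of the image of each vertex at some stage. Colour each pair of vertices by a stage $j<\theta$ at which both representatives are present and adjacent. The Erd\H{o}s--Rado theorem $(2^{\sigma})^+\to(\sigma^+)^2_{\sigma}$ \cite{ER} gives $\sigma^+$ vertices all of whose pairs have the same colour $j$. These define a morphism $K_{\sigma^+}\to G^j$.
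\end{proof}

\begin{ntn}
Let $\KK$ be the category of triples $(G,S,s)$ consisting of a graph $G$, a small set $S$, and a function $s\colon FG\to S$. Limits in $\KK$ are formed componentwise. The colimit of a diagram $(G^j,S^j,s^j)$ has graph $G=\colim G^j$, and its set is the pushout of $FG\leftarrow\colim FG^j\to\colim S^j$. The projection to graphs has the left adjoint $G\mapsto G_!:=(G,FG,\id)$.

Give $\KK$ the proper model structure in which the weak equivalences are the isomorphisms and every morphism is both a cofibration and a fibration. Let $\Omega$ be the graph with one vertex and a loop, and let $h$ be the morphism $\varnothing_!\to(K_1\sqcup\Omega)_!$.
\end{ntn}

\begin{thm}\label{thm:counter}
The model category $\KK$ has the following properties.
\begin{enumerate}[(\ref{thm:counter}.1)]
\item It is cofibrantly generated, by morphisms whose domains and codomains are small relative to all morphisms.
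\item It is not connected to a combinatorial model category by any zigzag of Quillen equivalences.
\item The localization $L_{\{h\}}\KK$ exists, but no small set of morphisms detects its fibrations.
\end{enumerate}
\end{thm}
\begin{proof}
The objects $(K_1)_!$, $(K_2)_!$, and $U=(\varnothing,\{\star,1\},\text{inclusion})$ corepresent, respectively, the set of vertices, the set of adjacent ordered pairs, and the set $S$. These functors jointly detect isomorphisms. By \ref{lem:ER}, they preserve colimits of $\theta$-sequences for uncountable regular $\theta$. The morphisms $\varnothing_!\to C$ and $C\sqcup C\to C$, for these three objects $C$, are therefore generating cofibrations of the required kind. The empty set generates the trivial cofibrations. This proves the first assertion.

The underlying $\infty$-category of a combinatorial model category is presentable (\cite[Theorem 1.1]{Dug} and \cite[Proposition A.3.7.6]{Lur}), and that of $\KK$ is $\KK$ itself. So for the second assertion, it suffices to show that $U$ is not $\sigma$-presentable for any small regular $\sigma$. Choose $\mu\in\Lambda$ greater than $\sigma$. Then $(K_{\mu})_!$ is the $\sigma$-directed colimit of the objects $(K_a)_!$, where $a\subset\mu$ has cardinality less than $\sigma$. But the element $\mu\in FK_{\mu}=\Mor(U,(K_{\mu})_!)$ lies in no $FK_a$.

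For the third assertion, observe that $(G,S,s)$ is $h$-local if and only if $G\cong\Omega$. A morphism $(G,S,s)\to(G',S',s')$ is therefore a local equivalence if and only if it restricts to a bijection
\[
S\setminus s(FG)\to S'\setminus s'(FG').
\]
An arbitrary morphism factors as a local equivalence followed by the evident morphism
\[
\bigl(G',\ s'(FG')\sqcup(S\setminus s(FG)),\ s'\bigr)\to(G',S',s').
\]
This second morphism has unique lifts against any local equivalence $A\to B$. On the graph of $B$ and on $s_B(FG_B)$, the lift is given by the bottom map of the square. On the complement of $s_B(FG_B)$, it is given by the top map and the bijection above. The factorization is thus functorial, and the proof of \ref{thm:main} shows that $L_{\{h\}}\KK$ exists.

Now let $J$ be any small set of local equivalences. Choose $\mu\in\Lambda$ greater than the number of vertices of every graph that occurs in $J$. Let $s\colon FK_{\mu}\to FK_{\mu}\setminus\{\mu\}$ send $\mu$ to $\star$ and fix the other elements, and consider
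\[
\pi=(\id,s)\colon(K_{\mu})_!\to(K_{\mu},\ FK_{\mu}\setminus\{\mu\},\ s).
\]
This is a local equivalence but not an isomorphism, so it is not a fibration of $L_{\{h\}}\KK$. Nevertheless, it lifts against every $A\to B$ in $J$. Indeed, in any square the graphs of $A$ and $B$ map to $K_{\mu}$, so they are loopless, and hence they are not $\mu$-large. Thus $FG_A\subset FG_B\subset FK_{\mu}\setminus\{\mu\}$. The recipe of the previous paragraph, together with the inclusion $FK_{\mu}\setminus\{\mu\}\subset FK_{\mu}$, defines a lift.
\end{proof}

\section{Enriched left Bousfield localization}

\subsection*{Existence without tractability} The construction below is Barwick's \cite[Theorem 3.18]{Bar}: one localizes at the pushout-products of $H$ with the generating cofibrations of $\VV$. His verification uses generators with cofibrant domains, both in $\VV$ and in the localization. Lemma \ref{lem:anodyne} replaces both.

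\begin{nul}
Let $\VV$ be a symmetric monoidal model category and $\MM$ a model $\VV$-category, with tensor $\otimes$, cotensor $\mor$, and mapping objects $\MOR$, as in \cite[Definition 3.2]{Bar}. Write $\Box$, $\mor_{\Box}$, and $\MOR_{\Box}$ for the pushout-product and its two adjoints. The $(H/\VV)$-local objects and equivalences are defined like the $H$-local ones, with the derived mapping objects $\RMOR$ in place of $\RMor$. The enriched localization $\MM\to L_{(H/\VV)}\MM$ is initial among the left Quillen $\VV$-functors whose left derived functors invert $H$.
\end{nul}

\begin{thm}\label{thm:enriched}
Suppose that the trivial fibrations of $\VV$ are detected by a small set $I_{\VV}$ of cofibrations, that $\MM$ is left proper and cofibrantly generated, and that $H$ is small. Assume \textup{(A)} or \textup{(B)}. Then $L_{(H/\VV)}\MM$ exists and has the following properties.
\begin{enumerate}[(\ref{thm:enriched}.1)]
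\item It is left proper, and it is combinatorial or cellular if $\MM$ is.
\item Its underlying $\VV$-category and its cofibrations are those of $\MM$.
\item Its weak equivalences are the $(H/\VV)$-local equivalences.
\item Its fibrant objects are the fibrant $(H/\VV)$-local objects of $\MM$.
\end{enumerate}
\end{thm}
\begin{proof}
Represent $H$ by a small set $S$ of cofibrations between cofibrant objects, and put $H'=I_{\VV}\Box S$. I claim that the model category $L_{H'}\MM$ of \ref{thm:main} is the enriched localization. The first two properties follow from \ref{thm:main} and the theorems of Smith and Hirschhorn.

The following observation will be used twice. Let $k\colon A\to B$ be a cofibration between cofibrant objects that is an $(H/\VV)$-local equivalence, and let $p\colon N\to N'$ be a fibration between fibrant $(H/\VV)$-local objects. Then the fibration
\[
\MOR_{\Box}(k,p)\colon\MOR(B,N)\to\MOR(A,N)\times_{\MOR(A,N')}\MOR(B,N')
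\]
is trivial, because $\MOR(k,N)$ and $\MOR(k,N')$ are trivial fibrations.

Let $H''$ be the class of morphisms $L\otimes s$, with $L$ cofibrant in $\VV$ and $s\in S$. Since $\RMor_{\MM}(L\otimes s,Z)\simeq\RMor_{\VV}(L,\RMOR(s,Z))$, the $H''$-local objects are the $(H/\VV)$-local ones. By the observation, the elements of $H'$ are $H''$-anodyne, and hence they are $H''$-local equivalences by \ref{lem:anodyne}. So every $(H/\VV)$-local object is $H'$-local. Conversely, a fibrant $H'$-local object $Z$ is injective with respect to $H'$, again by \ref{lem:anodyne}. Thus each $\MOR(s,Z)$ is a trivial fibration, and $Z$ is $(H/\VV)$-local. The three notions of local object therefore coincide, which identifies the fibrant objects.

If $L$ is cofibrant and $Z$ is fibrant and local, then $\mor(L,Z)$ is local, because $H''$ is closed under $L\otimes-$ up to isomorphism. Moreover,
\[
\RMor_{\VV}(L,\RMOR(f,Z))\simeq\RMor_{\MM}(f,\mor(L,Z))
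\]
for any morphism $f$. Hence every $H'$-local equivalence is an $(H/\VV)$-local equivalence. The converse follows from the unit axiom, on taking for $L$ a cofibrant replacement of the unit. This identifies the weak equivalences.

To see that $L_{H'}\MM$ is a model $\VV$-category, only one point needs checking: $i\Box k$ must be anodyne whenever $i$ is a cofibration of $\VV$ and $k$ is anodyne. Equivalently, $k$ must lift against the fibration $\mor_{\Box}(i,p)$ of $\MM$, for each fibration $p$ between fibrant local objects. By left properness and \ref{nul:lift}, we may replace $k$ by a cofibration $\tilde k$ between cofibrant objects, as in the proof of \ref{lem:anodyne}. The observation shows that $\MOR_{\Box}(\tilde k,p)$ is a trivial fibration, which gives the required lift.

Finally, let $\Phi\colon\MM\to\NN$ be a left Quillen $\VV$-functor whose left derived functor inverts $H$, and let $\Psi$ be its right adjoint. For $i\in I_{\VV}$ and $s\in S$, the morphism $\Phi(i\Box s)\cong i\Box\Phi s$ is a trivial cofibration. So $\Psi$ carries fibrant objects to fibrant $H'$-injective objects, and these are local, as we saw above. Consequently, $\Psi$ carries fibrations between fibrant objects to fibrations of $L_{H'}\MM$. It also preserves trivial fibrations. These two properties make it right Quillen \cite[Proposition 8.5.4]{Hir}, and the universal property follows.
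\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} P. Aczel and N. Mendler, \emph{A final coalgebra theorem}, Category Theory and Computer Science, Lecture Notes in Comput. Sci. 389, Springer, 1989, 357--365.

\bibitem{AK} J. Ad\'amek and V. Koubek, \emph{On the greatest fixed point of a set functor}, Theoret. Comput. Sci. 150 (1995), 57--75.

\bibitem{Bar} C. Barwick, \emph{On (enriched) left Bousfield localizations of model categories}, arXiv:0708.2067. See also \emph{On left and right model categories and left and right Bousfield localizations}, Homology Homotopy Appl. 12 (2010), no. 2, 245--320.

\bibitem{BW} M. Batanin and D. White, \emph{Left Bousfield localization without left properness}, arXiv:2001.03764.

\bibitem{Car} V. Carmona, \emph{When Bousfield localizations and homotopy idempotent functors meet again}, arXiv:2203.15849.

\bibitem{Dug} D. Dugger, \emph{Combinatorial model categories have presentations}, Adv. Math. 164 (2001), 177--201.

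\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. 62 (1956), 427--489.

\bibitem{Gar} R. Garner, \emph{Understanding the small object argument}, Appl. Categ. Structures 17 (2009), 247--285.

\bibitem{GP} D. Grady and D. Pavlov, \emph{Higher categories of bordisms with geometric structures}, arXiv:2605.03453.

\bibitem{Hen} S. Henry, \emph{Combinatorial and accessible weak model categories}, arXiv:2005.02360.

\bibitem{Hir} P. S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{Kel} G. M. Kelly, \emph{A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on}, Bull. Austral. Math. Soc. 22 (1980), 1--83.

\bibitem{Lur} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

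\bibitem{MRV} M. Makkai, J. Rosick\'y, and L. Vok\v{r}\'{\i}nek, \emph{On a fat small object argument}, Adv. Math. 254 (2014), 49--68.

\bibitem{RR} G. Raptis and J. Rosick\'y, \emph{Small presentations of model categories and Vop\v{e}nka's principle}, arXiv:1703.08094.

\end{thebibliography}

\end{document}
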